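# A short proof of the hitting-set theorem for low-distance multilinear depth-3 circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agrawal, Gurjar, Korwar and Saxena constructed a hitting set in time $n^{O(\delta\log k)}$ for $n$-variate multilinear depth-3 circuits with top fan-in $k$ and distance $\delta$. We give a short, elementary proof over every field. One derivative puts the circuit on a single partition of the variables. The heaviest monomials of that derivative cannot shatter more than $\log_2 k$ variables, and this locates a non-root. The proof uses no induction, transfer matrices or branching programs. Iterating one step improves the bound to $n^{O(\delta+\log k)}$.

## 1. Statement and previous work

Fix a field $\mathbb F$ and integers $n,k\ge2$ and $\delta\ge1$. A *multilinear depth-3 circuit* with top fan-in $k$ is a sum
$$C=P_1+\dots+P_k,\qquad P_i=\prod_{Y\in\pi_i}L_{i,Y}.$$
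Here $\pi_i$ is a partition of $[n]$, and $L_{i,Y}$ is a polynomial of degree at most one in the variables $x_v$, $v\in Y$.

The circuit has *$\delta$-distance* if its gates can be ordered so that, for every $i$, each part of $\pi_i$ lies in a set that is both

- a union of at most $\delta$ parts of $\pi_i$, and
- a union of parts of $\pi_j$, for every $j<i$.

A *hitting set* is a set of points containing a non-root of every nonzero polynomial computed by such a circuit. It may depend on $n,k,\delta$, but not on the partitions or their order.

**Theorem 1** ([AGKS13, Theorem 1]). *A hitting set for $\delta$-distance circuits can be constructed in time $n^{O(\delta\log k)}$.*

As usual, the points may lie in an extension field when $\mathbb F$ is small. This is necessary, since over $\mathbb F_2$ each polynomial $\prod_v(x_v+b_v)$ has only one non-root.

### Previous proofs

The original proof extends the rank-concentration method of Agrawal, Saha and Saxena [ASS13]. It uses an induction over "phases" of monomials and a second induction over "neighborhoods" of variables. A third induction establishes a property of a transfer matrix, and a determinant argument then lifts null vectors through that matrix.

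The same authors later gave a simpler argument [AGKS15]. They simulate the circuit by a read-once oblivious algebraic branching program (ROABP) of width $O(kn^\delta)$, and hit the ROABP by $O(\log n)$ rounds of basis isolation. This takes time $n^{O(\delta\log n+\log k)}$, so it does not recover Theorem 1 for small $k$.

Two later results with better bounds concern other classes. The hitting sets of [GKS17] for any-order ROABPs require small width in every variable order, which already fails for $\prod_i(x_i+y_i)$. The polynomial-size hitting sets of [BLMSSS26] for commutative polynomials require characteristic zero and a small space of partial derivatives, which already fails for $x_1\cdots x_n$.

### What is new

Section 2 gives a short proof of Theorem 1 at full strength. A single extremal choice replaces the induction over phases (Lemma 1). A count of the heaviest monomials, combined with shattering, replaces the other two inductions and the determinant argument (Lemmas 2 and 3). The only outside facts used are the Vandermonde determinant and Bertrand's postulate.

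Section 3 uses the same lemmas to prove a stronger bound, which to my knowledge is new.

**Theorem 2.** *A hitting set for $\delta$-distance circuits can be constructed in time $n^{O(\delta+\log k)}$.*

For $k=\mathrm{poly}(n)$ and $\delta=O(\log n)$, this improves $n^{O(\log^2n)}$ to $n^{O(\log n)}$.

### Credit for the ingredients

Shifting by a monomial curve and looking for a nonzero derivative of low order is the strategy of [ASS13]. The blocks and the set $R$ in Lemma 1 are the neighborhoods and pivots of [AGKS13]. Lemma 2 is a weighted form of the fact that the last nonzero antidiagonal of a rank-$k$ matrix has at most $k$ nonzero entries [FS12, GKS17]. Lemma 3 is the Frankl–Pach argument for the Sauer–Shelah lemma [FP83]. The power-sum weights are a standard Sidon-set construction, and the doubling in Section 3 is modeled on [AGKS15]. Everything we use from these sources is proved below.

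## 2. Proof of Theorem 1

Put $\ell=\lfloor\log_2k\rfloor+1$, so that $2^\ell>k$.

For $A\subseteq[n]$, write $x^A=\prod_{v\in A}x_v$, let $\partial_A$ be the derivative with respect to all variables in $A$, and let $\mathbf 1_A$ be the indicator vector. The *support* of a multilinear polynomial $f$ is the family of sets $A$ such that $x^A$ occurs in $f$. Thus $\partial_Rf\ne0$ exactly when $R$ lies in a member of the support.

The *traces* of a family $\mathcal F$ on a set $X$ are the sets $A\cap X$ with $A\in\mathcal F$. The family *shatters* $X$ if every subset of $X$ is a trace.

### The hitting set

Given positive integer weights $w(1),\dots,w(n)$, write $w(A)=\sum_{v\in A}w(v)$ and $t^w=(t^{w(1)},\dots,t^{w(n)})$. Take any set $\Gamma$ of $w([n])+1$ field elements and define
$$H(w)=\{\tau^w+\mathbf 1_Z:\ \tau\in\Gamma,\ Z\subseteq[n],\ |Z|\le\delta+\ell\}.$$
This set can be listed in time polynomial in $w([n])$ and $n^{\delta+\ell}$. That bound covers the bit length of the points in characteristic zero, and an exhaustive search for an extension field if one is needed.

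We need weights that distinguish small sets. Take a prime $p$ with $n<p\le2n$, and for $d\ge1$ put
$$w_d(v)=\sum_{i=0}^{2d-1}(v^i\bmod p)\,(np)^i.$$
Then $w_d([n])=n^{O(d)}$, and *distinct sets of size at most $d$ have distinct $w_d$-weights*.

Indeed, adding at most $n$ of these weights causes no carries in base $np$. So if $w_d(A)=w_d(A')$, the vectors $(1,v,\dots,v^{2d-1})\in\mathbb F_p^{2d}$ have the same sum over $A$ as over $A'$. Any $2d$ or fewer of these vectors are linearly independent, so $A=A'$ when $|A|,|A'|\le d$.

We will show that $H(w_{\delta\ell})$ is a hitting set. It can be listed in time $n^{O(\delta\log k)}$, as required.

### Three lemmas

**Lemma 1 (one partition suffices).** *Let $C\ne0$ have $\delta$-distance. There are a set $R$ with $|R|\le\delta+1$ and a partition of $[n]$ into blocks such that $f=\partial_RC$ is nonzero and:*

*(a) every monomial of $f$ has at most $\delta$ variables in each block;*

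*(b) for every union $X$ of blocks, $f=\sum_{i=1}^kg_ig_i'$, where the $g_i$ use only variables in $X$ and the $g_i'$ only variables outside $X$.*

*Proof.* Let $Q_i$ be the finest common coarsening of $\pi_1,\dots,\pi_i$. A set that is a union of parts in each of $\pi_1,\dots,\pi_i$ is a union of blocks of $Q_i$. So, by the distance condition, each block of $Q_i$ consists of at most $\delta$ parts of $\pi_i$. Since $Q_j$ refines $Q_i$ for $j\le i$, we obtain:
$$\text{if }i\ge j,\text{ each monomial of }P_i\text{ has at most }\delta\text{ variables in each block of }Q_j.\tag{1}$$

Choose the least $j\ge0$ for which some set $R$ of size at most $\delta+1$ satisfies
$$\partial_RC\ne0\qquad\text{and}\qquad\partial_RP_i=0\ \text{ for all }i>j.$$
The value $j=k$ qualifies, with $R=\varnothing$, and $j=0$ does not. Take this $R$ and the partition $Q_j$.

(a) Suppose a monomial of $C$ contains a set $R'$ of $\delta+1$ variables from one block. Then $\partial_{R'}C\ne0$, while $\partial_{R'}P_i=0$ for all $i\ge j$ by (1). This contradicts the minimality of $j$. So (a) holds for $C$, and hence for $f$.

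(b) We have $f=\sum_{i\le j}\partial_RP_i$. For $i\le j$, the partition $\pi_i$ refines $Q_j$. Hence $P_i$ is a polynomial in the variables of $X$ times a polynomial in the other variables, and the same is true of $\partial_RP_i$. ∎

For a nonzero multilinear $f$, let $\operatorname{top}_w(f)$ be the family of sets of maximum weight in its support.

**Lemma 2 (the heaviest monomials).** *Suppose $f=\sum_{i=1}^kg_ig_i'$ as in (b). For any weights $w$, the number $w(A\cap X)$ takes at most $k$ values as $A$ ranges over $\operatorname{top}_w(f)$.*

*Proof.* Regard $f$ as a polynomial in the variables outside $X$. For $A\in\operatorname{top}_w(f)$, let $f_A$ be the coefficient of $x^{A\setminus X}$. Then $f_A$ lies in the $\mathbb F$-span of $g_1,\dots,g_k$. It contains $x^{A\cap X}$, and it contains no heavier monomial because $A$ has maximum weight. So its weighted degree is $w(A\cap X)$. Nonzero polynomials of distinct weighted degrees are linearly independent, so at most $k$ degrees occur. ∎

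**Lemma 3 (shattering).** *The support of a nonzero multilinear polynomial $h$ shatters some set $S$ with $\partial_Sh(1,\dots,1)\ne0$.*

*Proof.* Expand $h=\sum_Sc_S\prod_{v\in S}(x_v-1)$, where $c_S=\partial_Sh(1,\dots,1)$. Take an inclusion-minimal $S$ with $c_S\ne0$, and set $x_v=1$ for all $v\notin S$. This turns $h$ into $c_S\prod_{v\in S}(x_v-1)$, which contains $x^T$ for every $T\subseteq S$. It also turns each monomial $x^A$ into $x^{A\cap S}$. So every $T\subseteq S$ is a trace of the support. ∎

### Completing the proof

Let $C\ne0$ have $\delta$-distance, and take $R$, $f$ and the blocks from Lemma 1. Call $w$ *$s$-good* if $\operatorname{top}_w(f)$ has at most $k$ traces on every union of at most $s$ blocks.

**Step 1: $w_{\delta s}$ is $s$-good.** By (a), the traces on a union of at most $s$ blocks have size at most $\delta s$. So distinct traces have distinct weights. By (b) and Lemma 2, there are at most $k$ of them.

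**Step 2: if $w$ is $\ell$-good, then $H(w)$ contains a non-root of $C$.** Let $h$ be the sum of the terms of $f$ of maximum weight $W$, so that its support is $\operatorname{top}_w(f)$. Take $S$ from Lemma 3.

If $|S|\ge\ell$, then $\ell$ elements of $S$ lie in a union of at most $\ell$ blocks. On this union $\operatorname{top}_w(f)$ has at least $2^\ell>k$ traces, a contradiction. Hence $|S|\le\ell-1$.

The univariate polynomial $(\partial_Sf)(t^w)$ has degree at most $w([n])$. Its coefficient of $t^{W-w(S)}$ is $\partial_Sh(1,\dots,1)\ne0$. So $\partial_Sf(a)\ne0$ for some $a=\tau^w$ with $\tau\in\Gamma$.

The sets $R$ and $S$ are disjoint, because $f$ does not involve the variables in $R$. Put $U=R\cup S$, so that $|U|\le\delta+\ell$. Derivatives of a multilinear polynomial equal finite differences, so
$$0\ne\partial_Sf(a)=\partial_UC(a)=\sum_{Z\subseteq U}(-1)^{|U\setminus Z|}\,C(a+\mathbf 1_Z).$$
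Hence $C$ is nonzero at one of the points $a+\mathbf 1_Z\in H(w)$.

Step 1 with $s=\ell$, followed by Step 2, proves Theorem 1. ∎

## 3. Proof of Theorem 2

By Step 2, it is enough to find cheaper $\ell$-good weights. We start from the $1$-good weights $w_\delta$ and repeatedly double the number of blocks.

If $\ell>n$, use the cube $\{0,1\}^n$. It hits every nonzero multilinear polynomial and has $2^n\le k$ points. So assume $\ell\le n$, and put $\rho=\lceil\log_2\ell\rceil$.

**Construction.** For $1\le r\le\rho$, let $m_r=k^2n^{2^r}$, and let $q_r$ range over the first $nm_r^2$ primes. Define
$$u_0=w_\delta,\qquad u_r(v)=nq_r\,u_{r-1}(v)+(2^{v-1}\bmod q_r).$$
Output the union of the sets $H(u_\rho)$ over all choices of $(q_1,\dots,q_\rho)$.

**Correctness.** Fix $C\ne0$, with $f$ and the blocks as before. We choose the primes in turn so that $u_r$ is $2^r$-good. Since $2^\rho\ge\ell$, Step 2 then applies to $u_\rho$. The case $r=0$ is Step 1.

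Suppose $u_{r-1}$ is $2^{r-1}$-good, and let $\mathcal F=\operatorname{top}_{u_{r-1}}(f)$. There are at most $n^{2^r}$ nonempty unions of at most $2^r$ blocks. Each splits into two unions of at most $2^{r-1}$ blocks, so $\mathcal F$ has at most $k^2$ traces on it. The family $\mathcal T$ of all these traces therefore has at most $m_r$ members.

Encode each set $T$ by $b(T)=\sum_{v\in T}2^{v-1}<2^n$. The product of $|b(T)-b(T')|$ over pairs of distinct members of $\mathcal T$ is a positive integer below $2^{nm_r^2}$. It has fewer than $nm_r^2$ prime factors, so we can choose $q_r$ not dividing it. Since $u_r(T)\equiv b(T)\pmod{q_r}$, the members of $\mathcal T$ have distinct $u_r$-weights.

The second summand in the definition of $u_r$ contributes less than $nq_r$ to the weight of any set. So it only breaks ties, and $\operatorname{top}_{u_r}(f)\subseteq\mathcal F$. The traces of $\operatorname{top}_{u_r}(f)$ on any one of the unions above thus lie in $\mathcal T$ and have distinct weights. By Lemma 2, there are at most $k$ of them. Hence $u_r$ is $2^r$-good.

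**Running time.** Since $2^\rho<2\ell\le2n$,
$$M:=\prod_{r=1}^{\rho}m_r\le k^{2\rho}n^{4\ell}=(2^\rho)^{2\log_2k}\,n^{4\ell}=n^{O(\log k)}.$$
The $N$-th prime is $O(N\log N)$ and $m_r\ge n$, so $nq_r\le m_r^{O(1)}$. There are therefore $M^{O(1)}$ choices of primes.

For each choice, $u_r([n])+1\le nq_r\,(u_{r-1}([n])+1)$, which gives $u_\rho([n])\le n^{O(\delta)}M^{O(1)}$. All the sets $H(u_\rho)$ can thus be listed in time $n^{O(\delta+\log k)}$. ∎

## 4. A consequence for base sets

Suppose the variables are split into $m$ known *base sets*, and the partitions restricted to each base set have $\delta$-distance. For this class, [AGKS13, Theorem 2] gives a hitting set in time $n^{O(m\delta\log k)}$. Theorem 2 and the hybrid argument of [AGKS15] improve this.

**Corollary.** *This class has a hitting set constructible in time $n^{O(m(\delta+\log k))}$.*

*Proof.* Take the Cartesian product of the hitting sets from Theorem 2, one for each base set. Their proof of correctness also applies to circuits over the algebraic closure of $\mathbb F$.

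Given $C\ne0$, fix the variables outside the first base set to values in the algebraic closure that keep $C$ nonzero. The result is a $\delta$-distance circuit, so it is nonzero at some point of the first hitting set. Substituting just this point into $C$ leaves a nonzero circuit of the same kind on $m-1$ base sets. Repeat. ∎

## References

- **[AGKS13]** M. Agrawal, R. Gurjar, A. Korwar, N. Saxena. *Hitting-sets for low-distance multilinear depth-3.* arXiv:1312.1826; ECCC TR13-174, 2013.
- **[AGKS15]** M. Agrawal, R. Gurjar, A. Korwar, N. Saxena. *Hitting-sets for ROABP and sum of set-multilinear circuits.* SIAM J. Comput. 44(3):669–697, 2015. arXiv:1406.7535.
- **[ASS13]** M. Agrawal, C. Saha, N. Saxena. *Quasi-polynomial hitting-set for set-depth-Δ formulas.* STOC 2013, 321–330.
- **[BLMSSS26]** S. Bhardwaj, F. Lakhani, P. Mukhopadhyay, R. Saptharishi, P. Shastri, A. K. Sinhababu. *Hitting sets from derivations: Waring rank and noncommutative ABPs.* arXiv:2609.34436, 2026.
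- **[FP83]** P. Frankl, J. Pach. *On the number of sets in a null t-design.* European J. Combin. 4:21–23, 1983.
- **[FS12]** M. A. Forbes, A. Shpilka. *On identity testing of tensors, low-rank recovery and compressed sensing.* STOC 2012, 163–172.
- **[GKS17]** R. Gurjar, A. Korwar, N. Saxena. *Identity testing for constant-width, and any-order, read-once oblivious arithmetic branching programs.* Theory of Computing 13(2), 2017. arXiv:1601.08031.
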